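\documentclass{amsart}

\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\ideala}{\mathfrak{a}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\cH}{\check{H}}
\newcommand{\Ctwo}{\ensuremath{(\check{\mathrm{C}}_2)}}
\newcommand{\et}{{\text{\rm et}}}
\newcommand{\Nis}{{\text{\rm Nis}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\TSC}{\operatorname{TSC}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
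\newcommand{\dirlim}{\varinjlim}
\newcommand{\invlim}{\varprojlim}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{\v{C}ech cohomology and separatedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when \v{C}ech cohomology agrees with sheaf cohomology for all abelian sheaves. For schemes locally of finite type over a field or over $\ZZ$, this happens in the Nisnevich topology if and only if every irreducible component of dimension at least two is separated and quasicompact. In the \'etale topology it happens if and only if every irreducible component is separated and quasicompact; here we allow Deligne--Mumford stacks locally of finite type over any noetherian ring. In particular, an affine diagonal does not suffice, contrary to an expectation of Schr\"oer. For arbitrary quasicompact quasiseparated schemes, we prove that Artin's sufficient condition on fiber products of henselizations is also necessary, and that any failure is visible in degree two. We also show that a totally separably closed scheme is separated if and only if each finite subset lies in an affine open set.
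\end{abstract}

\maketitle
\tableofcontents

%===========================================================
\section*{Introduction}

Let $\tau$ be the Nisnevich or the \'etale topology. We say that a scheme $X$ has the \emph{\v{C}ech property} for $\tau$ if the canonical maps
$$
\cH^p(X_\tau,F)\lra H^p(X_\tau,F)
$$
are bijective for all $p\geq 0$ and all abelian sheaves $F$. Cohomology can then be computed without hypercoverings. For the Zariski topology, the corresponding property fails already on the affine plane (\cite{Tohoku}, Section 3.8).

Artin \cite{Artin} established the \'etale \v{C}ech property for noetherian schemes with the \emph{AF-property}, which means that each finite subset lies in an affine open set. His proof rests on the fact that, over an affine scheme, fiber products of strict localizations are acyclic. Schr\"oer gave a version in low degrees (\cite{S03}, Theorem 2.1). He later proved the Nisnevich \v{C}ech property for quasicompact separated schemes, first over ground fields (\cite{S17}, Theorem 13.1) and then in general \cite{S17b}. In the introduction of \cite{S17} he conjectured the same for the \'etale topology, and suggested that an affine diagonal should be enough. Individual non-separated examples, obtained by doubling a singular point on a surface, have been studied in connection with Brauer groups (\cite{EHKV}, Corollary 3.11; see also \cite{S03}). Their diagonal is not affine.

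The comparison theorems just quoted give sufficient conditions. In this paper we find conditions that are both necessary and sufficient. For the Nisnevich topology the answer is:

\begin{maintheorem}[see Thm.\ \ref{main nis}]
Let $X$ be a scheme locally of finite type over a field or over $\ZZ$. Then $X$ has the Nisnevich \v{C}ech property if and only if every irreducible component of dimension at least two is separated and quasicompact.
\end{maintheorem}

In the \'etale topology there is no exception for curves:

\begin{maintheorem}[see Thm.\ \ref{main et}]
Let $X$ be a scheme, a quasiseparated algebraic space, or a Deligne--Mumford stack with quasicompact separated diagonal. Suppose that $X$ is locally of finite type over a noetherian ring. Then $X$ has the \'etale \v{C}ech property if and only if it is separated and its irreducible components are quasicompact.
\end{maintheorem}

For objects of finite type, the \'etale \v{C}ech property is therefore equivalent to separatedness. The affine plane with a doubled line is a smooth surface with affine diagonal, and it fails the \v{C}ech property in both topologies. This refutes the suggestion in \cite{S17}. Both theorems depend on the following converse to Artin's criterion, which needs no noetherian hypothesis:

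\begin{maintheorem}[see Thm.\ \ref{converse}]
Let $X$ be a quasicompact quasiseparated scheme, and let $\tau$ be the Nisnevich (resp.\ \'etale) topology. The following are equivalent:
\begin{enumerate}
\item $X$ has the \v{C}ech property.
\item The map $\cH^2(X_\tau,F)\ra H^2(X_\tau,F)$ is surjective for every abelian sheaf $F$.
\item For any two henselizations (resp.\ strict localizations) $T_1,T_2$ of $X$, the connected components of $T_1\times_XT_2$ are local henselian (resp.\ strictly local).
\end{enumerate}
\end{maintheorem}

The classification also requires that separatedness implies (iii). We deduce this from an approximation result for rings, which in particular yields Schr\"oer's conjecture on the \'etale topology. The same result explains the geometry found in \cite{S17} and \cite{S17b}. Recall that an integral scheme is \emph{totally separably closed} if it is normal with separably closed function field.

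\begin{maintheorem}[see Thm.\ \ref{AF}]
A totally separably closed scheme has the AF-property if and only if it is separated.
\end{maintheorem}

As a consequence, every separated variety over an algebraically closed field has a finite cover that embeds into a toric variety.

The proofs of necessity use a universal cohomology class. Coverings $U\ra X$ and $W\ra U\times_XU$ may be viewed as the vertices and edges of a graph, and they define a class in degree two. If this class comes from a \v{C}ech cocycle, then certain pairs of vertices are joined by a chain of edges. We choose $W$ so that this has geometric consequences.

The plan of the paper is this. Section \ref{POINTS} fixes notation and states the result of Artin that we use. Section \ref{APPROX} contains the approximation result, and Section \ref{SEP} applies it to separated schemes and stacks. In Section \ref{REFINE} we extend Artin's refinement argument beyond the quasicompact case. Section \ref{CONVERSE} proves the converse to his criterion. The two classification theorems follow in Sections \ref{ETALE} and \ref{NISNEVICH}, and Section \ref{EXAMPLES} gives examples.

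%===========================================================
\section{Points and acyclic schemes}
\label{POINTS}

Throughout, $\tau$ denotes the Nisnevich or the \'etale topology. For $\tau=\Nis$, the letter $X$ stands for a quasiseparated scheme. For $\tau=\et$, it may also be a Deligne--Mumford stack, whose diagonal we always assume to be quasicompact and separated. This includes quasiseparated algebraic spaces. The diagonal is then quasi-affine, and it is finite if and only if $X$ is separated. The site consists of the \'etale $X$-schemes.

Products without subscript are formed over $X$. Products of schemes are schemes. They are separated, or quasicompact and quasiseparated, if the factors are.

A \emph{covering} is an \'etale surjection. For $\tau=\Nis$ we require in addition that every point has a preimage with the same residue field. A family is called covering if its sum is. For quasicompact $X$, each covering family has a finite covering subfamily. For $\tau=\Nis$ this follows from \cite{S17}, Lemma 13.3 and the compactness of the constructible topology.

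Call a scheme \emph{$\tau$-local} if it is local henselian for $\tau=\Nis$, and strictly local for $\tau=\et$. Call it \emph{acyclic} if it is quasicompact and quasiseparated, and its connected components are $\tau$-local. Here a connected component is regarded as the inverse limit of its open-and-closed neighborhoods (\cite{S17}, Appendix A). We use the following standard facts (\cite{Artin}, \S3 and \cite{S17}, Section 4). Every covering of an acyclic scheme has a section. A scheme that is integral over an acyclic scheme is acyclic. Acyclicity depends only on the reduction.

A \emph{$\tau$-point} of $X$ is a $\tau$-local $X$-scheme $T$ that is a filtered inverse limit of affine \'etale $X$-schemes. For $\tau=\et$ these are the strict localizations. For $\tau=\Nis$ they include the henselizations, and each of them is integral over a henselization. A $\tau$-point lifts to every covering $U\ra X$, and is then a $\tau$-point of $U$.

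Let $P$ be a filtered inverse limit of quasicompact quasiseparated \'etale $X$-schemes, with affine transition maps. Its connected components are limits of the same kind. Those that are $\tau$-local are thus $\tau$-points of $X$, by \cite{Stacks}, Tag 01Z6.

\begin{definition}
We say that $X$ has the \emph{Cartan--Artin property} for $\tau$ if $T_1\times T_2$ is acyclic for all $\tau$-points $T_1,T_2$ of $X$.
\end{definition}

By induction, all products $T_1\times\ldots\times T_n$ with $n\geq 1$ are then acyclic. For schemes we thus recover the weak and the strong Cartan--Artin property of \cite{S17}, Definition 5.1. The following is \cite{Artin}, Theorem 3.4; see also \cite{HS}, Theorem 6.3.

\begin{theorem}[Artin]
\label{artin}
Let $S$ be a ring, and $A,B$ two henselizations (resp.\ strict henselizations) of $S$ at prime ideals. Then the connected components of $\Spec(A\otimes_SB)$ are local henselian (resp.\ strictly local). In other words, affine schemes have the Cartan--Artin property for both topologies.
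\end{theorem}

We say that $X$ \emph{satisfies} \Ctwo\ if $\cH^2(X_\tau,F)\ra H^2(X_\tau,F)$ is surjective for all abelian sheaves $F$.

\begin{lemma}
\label{finite}
If $X$ satisfies \Ctwo\ and $g:Y\ra X$ is finite, then $Y$ satisfies \Ctwo.
\end{lemma}

\proof
The functor $g_*$ is exact in both topologies, so $H^2(X_\tau,g_*F)=H^2(Y_\tau,F)$. The surjection from $\cH^2(X_\tau,g_*F)$ onto this group factors over $\cH^2(Y_\tau,F)$.
\qed

%===========================================================
\section{Approximation by integral elements}
\label{APPROX}

The next result glues an affine scheme and a henselian local scheme to an affine scheme. The idea is to add high powers of the variables to a system of equations. This makes the solutions integral, while moving them only slightly. The substitution used to solve the new system is familiar from Tougeron's form of Newton's Lemma \cite{Tougeron}.

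\begin{proposition}
\label{approx}
Let $R,B$ be subrings of a ring $D$, and $J\subset B$ a finitely generated ideal. Assume the following:
\begin{itemize}
\item[(a)] $R$ is integrally closed in $D$, and $D$ is a filtered direct limit of $R$-algebras $D_\alpha$ for which $\Spec(D_\alpha)\ra\Spec(R)$ is an open embedding.
\item[(b)] $B$ is local henselian, $J\subset\maxid_B$, and $\Spec(D)\ra\Spec(B)$ is an open embedding onto the complement of $V(J)$.
\item[(c)] $D$ is integral over the subring generated by $R$ and $B$.
\end{itemize}
Set $S=R\cap B$ and $I=R\cap J$. Then:
\begin{enumerate}
\item Every ideal $\ideala\subset R$ with $\ideala D=D$ meets $1+I$.
\item We have $IR=R$, and $\Spec(R)\ra\Spec(S)$ is an open embedding.
\item We have $B=(1+I)^{-1}S$ and $D=R\otimes_SB$.
\end{enumerate}
\end{proposition}

\proof
Powers of $J$ are formed in $B$. By (b), we have $JD=D$, and $B_f=D_f$ for $f\in J$. So each element of $D$ is multiplied into $B$ by some power of $J$.

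Let $E$ be the subring generated by $R$ and $B$. Then $JE=E$ by (c), and $E_f=D_f$ for all $f\in J$. Hence $D=E=JE$, and every element of $D$ is an $R$-linear combination of elements of $J$. Fix an equation
$$
1=r_1e_1+\ldots+r_me_m,\qquad r_k\in R,\quad e_k\in J.
$$

{\bf Step 1:} \emph{We have $J\subset R+J^N$ for every $N\geq 1$.}
Let $a\in J$. The image $D'\subset D$ of a suitable $D_\alpha$ contains $a$ and all $e_k$. It is a finitely generated $R$-algebra with $\Omega^1_{D'/R}=0$. If $x$ is one of its generators, then the $xe_k^c$ lie in $J\cap D'$ for large $c$. The $e_k^c$ generate the unit ideal of $R[e_1,\ldots,e_m]$, so $x$ lies in the $R$-algebra generated by the $e_k$ and the $xe_k^c$. We may thus write $D'=R[b_1,\ldots,b_n]$ with $b_i\in J$ and $b_1=a$. Put $b=(b_1,\ldots,b_n)$.

Since $\Omega^1_{D'/R}=0$, there are polynomials $G_1,\ldots,G_n\in R[t_1,\ldots,t_n]$ with $G_i(b)=0$ and $(\partial G_i/\partial t_j)(b)=\delta_{ij}$. Thus
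$$
G_i(b+h)=h_i+Q_i(h),
$$
where $Q_i\in D[h_1,\ldots,h_n]$ has only terms of degree at least two. Choose $c$ so that $J^c$ multiplies all coefficients of the $Q_i$ into $B$. We may assume $N>c$. Fix an integer $d$ larger than $N$ and all $\deg(G_i)$.

Let $g_1,\ldots,g_s$ generate $J^N$, and substitute $h_i=\sum_\mu g_\mu z_{i\mu}$ with indeterminates $z_{i\mu}$. Then $Q_i(h)$ has coefficients in $J^{2N-c}$, and $(b_i+h_i)^d$ has coefficients in $J^d$. Both ideals lie in $J\cdot J^N$. Therefore
$$
G_i(b+h)+(b_i+h_i)^d=\sum_\mu g_\mu\bigl(z_{i\mu}+q_{i\mu}(z)\bigr)
$$
for some polynomials $q_{i\mu}$ with coefficients in $J$. The square system $z_{i\mu}+q_{i\mu}(z)=0$ reduces to $z_{i\mu}=0$ modulo $\maxid_B$, so it has a solution in the henselian ring $B$. We obtain $\beta\in B^n$ with
$$
\beta_i-b_i\in J^N\quad\text{and}\quad\beta_i^d=-G_i(\beta).
$$
As $\deg(G_i)<d$, the $R$-module $R[\beta_1,\ldots,\beta_n]$ is spanned by the monomials in which all exponents are less than $d$. So the $\beta_i$ are integral over $R$, and lie in $R$ by (a). In particular $a\in R+J^N$.

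{\bf Step 2:} \emph{Proof of} (i).
Write $1=\sum a_kx_k$ with $a_k\in\ideala$ and $x_k\in J$, which is possible because $\ideala D=D$. Choose $N$ with $a_kJ^N\subset J$ for all $k$, and $y_k\in R$ with $x_k-y_k\in J^N$. Then $\sum a_ky_k$ lies in $\ideala\cap(1+J)\subset 1+I$.

{\bf Step 3:} \emph{Proof of} (ii).
Choose $N\geq 1$ with $r_kJ^N\subset J$ for all $k$, and $y_k\in R$ with $e_k-y_k\in J^N$. Then $y_k\in I$. The element $1-\sum r_ky_k=\sum r_k(e_k-y_k)$ lies in both $R$ and $J$, hence in $I$. This shows $IR=R$. For $f\in I$ we have $S_f=R_f\cap B_f=R_f$ inside $D_f=B_f$. So $\Spec(R)$ is identified with the complement of $V(I)\subset\Spec(S)$.

{\bf Step 4:} \emph{Proof of} (iii).
The elements of $1+I$ are units in $B$. Let $x\in D$, and consider the ideal $\ideala=\{r\in R\mid rx\in R\}$. The element $x$ comes from some $D_\alpha$, whose spectrum is a finite union of principal open subsets of $\Spec(R)$. Hence $\ideala D=D$. By (i), there is $g\in 1+I$ with $gx\in R$. If $x\in B$, then $gx\in S$. This gives $D=(1+I)^{-1}R$ and $B=(1+I)^{-1}S$.
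\qed

%===========================================================
\section{Separated schemes and stacks}
\label{SEP}

We now reduce the separated case to the affine case.

\begin{theorem}
\label{separated CA}
If $X$ is separated, it has the Cartan--Artin property.
\end{theorem}

\proof
Let $T_1=\Spec(A)$ and $T_2=\Spec(B_0)$ be $\tau$-points. Lift $T_1$ to an affine \'etale $X$-scheme $U=\Spec(R_0)$. The diagonal of $X$ is finite, so $U\times T_2=\Spec(D_0)$ for a finite $R_0\otimes_\ZZ B_0$-algebra $D_0$. This ring is \'etale over $B_0$ and is a filtered direct limit of \'etale $R_0$-algebras. Moreover $T_1\times T_2=\Spec(A\otimes_{R_0}D_0)$.

By Zariski's Main Theorem (\cite{Stacks}, Tag 00QB), there is a finite $B_0$-subalgebra of $D_0$ whose spectrum contains $\Spec(D_0)$ as an open subscheme. This subalgebra is a finite product of $\tau$-local rings, and $D_0$ decomposes accordingly. Let $B\subset D$ be one of the factors. It suffices to show that $\Spec(A\otimes_{R_0}D)$ is acyclic.

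If $D=B$, then $\Spec(D)$ is a $\tau$-point of $U$, and Theorem \ref{artin} applies. Otherwise, the complement of $\Spec(D)$ in $\Spec(B)$ is defined by a finitely generated ideal $J\subset\maxid_B$. Let $R\subset D$ be the integral closure of the image of $R_0$. Conditions (b) and (c) of Proposition \ref{approx} hold.

To check (a), write $D=\dirlim C_\alpha$ with \'etale $R_0$-algebras $C_\alpha$, and let $R_\alpha$ be the integral closure of $R_0$ in $C_\alpha$. Then $R=\dirlim R_\alpha$, and $\Spec(C_\alpha)$ is open in $\Spec(R_\alpha)$, again by Zariski's Main Theorem. So we may take $D_\alpha=C_\alpha\otimes_{R_\alpha}R$.

Put $S=R\cap B$ and $A'=A\otimes_{R_0}R$. The proposition gives
$$
A\otimes_{R_0}D=A'\otimes_RD=A'\otimes_SB.
$$
The ring $A'$ is integral over $A$, and is a filtered direct limit of \'etale $R$-algebras. Hence the connected components of its spectrum are $\tau$-points of $\Spec(R)$, and thus of $\Spec(S)$. Also $\Spec(B)$ is a $\tau$-point of $\Spec(S)$, because $B=(1+I)^{-1}S$. By Theorem \ref{artin}, all connected components of $\Spec(A'\otimes_SB)$ are $\tau$-local.
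\qed

\medskip
For normal schemes, the approximation result produces affine neighborhoods.

\begin{theorem}
\label{AF}
Let $X$ be an integral normal separated scheme. Then each finite set of points whose local rings are henselian lies in an affine open set. In particular, a totally separably closed scheme has the AF-property if and only if it is separated.
\end{theorem}

\proof
Finite subsets of quasi-affine schemes have affine open neighborhoods. By induction, it thus suffices to prove the following: if $U=\Spec(R)$ is a nonempty affine open set and $y\notin U$ has henselian local ring $B$, then $U\cup\{y\}$ lies in a quasi-affine open set.

Since $X$ is separated, $U\times\Spec(B)$ is the spectrum of the subring $D$ of the function field generated by $R$ and $B$. Proposition \ref{approx} applies, with a finitely generated ideal $J$ defining $\Spec(B)\smallsetminus U$. Choose $f_1,\ldots,f_m\in I$ generating the unit ideal of $R$. Let $V$ be an affine open neighborhood of $y$. Part (i) of the proposition, applied to the ideal of $U\smallsetminus V$, gives $g\in 1+I$ with $U_g\subset V$.

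The function $g$ is a unit in $B$, and the $f_i$ lie in $J$. So there is an affine open neighborhood $V'\subset V$ of $y$ on which the $f_i$ are regular, $g$ is invertible, and $V'_{f_i}\subset U$. The quasicompact scheme $Y=U\cup V'$ is covered by the nonvanishing loci $Y_{f_i}=U_{f_i}$ and $Y_g=U_g\cup V'\subset V$ of global functions. These loci are quasi-affine, hence so is $Y$.

The local rings of a totally separably closed scheme are henselian (\cite{S17}, Proposition 2.6), and the AF-property always implies separatedness. This gives the last assertion.
\qed

\begin{corollary}
Let $X$ be an integral separated scheme of finite type over a field $k$, and $n\geq 2$. There is a finite surjection $X'\ra X$, with $X'$ integral and normal, such that any $n$ points of $X'$ lie in an affine open set. If $k$ is algebraically closed, $X'$ admits a closed embedding into a toric variety.
\end{corollary}

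\proof
Let $\TSC(X)=\invlim X_\lambda$ be the normalization in a separable closure of the function field, written as a limit of normalizations in finite extensions. The $n$-th power of its underlying space is quasicompact. By the theorem, there are thus finitely many affine open sets such that each $n$-tuple of points lies in one of them. They are preimages of affine open sets in some $X_\lambda$, and we take $X'=X_\lambda$. W\l odarczyk \cite{Wlodarczyk} proved that a normal variety over an algebraically closed field embeds into a toric variety if any two points have a common affine neighborhood.
\qed

\medskip
By \cite{S17}, Theorem 7.6, we recover from Theorem \ref{separated CA} that two irreducible closed subsets of a separated totally separably closed scheme have irreducible or empty intersection. In \cite{S17}, Theorem 12.1, this is derived from the stronger assertion that an irreducible closed subset meets every connected closed subset in a connected set. We do not use that assertion, and it cannot hold as stated. In $\TSC(\PP^2)$, the preimage of a line is connected, being a limit of ample divisors. It meets an irreducible curve lying over a second line in a profinite set with more than one point.

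%===========================================================
\section{Refinement of coverings}
\label{REFINE}

The induction in the following lemma is a variant of the one in \cite{Artin}, Theorem 4.1. Call an open subset $\Omega\subset X$ \emph{admissible} if its inclusion is quasicompact and $\Omega\times T$ is acyclic for every $\tau$-point $T$. Both $\emptyset$ and $X$ are admissible.

\begin{lemma}
\label{refine}
Suppose $X$ has the Cartan--Artin property, and $\Omega\subset X$ is admissible. Let $U_1,\ldots,U_n$ be affine \'etale $X$-schemes, $n\geq 1$, and let $W\ra\Omega\times U_1\times\ldots\times U_n$ be a covering. Then there are coverings $U_i'\ra U_i$ with $U'_i$ affine such that
$$
\Omega\times U'_1\times\ldots\times U'_n\lra\Omega\times U_1\times\ldots\times U_n
$$
lifts to $W$.
\end{lemma}

\proof
We prove this by induction on $n\geq 0$, with $\Omega$ replaced by any product $P=\Omega\times T_1\times\ldots\times T_r$, where the $T_j$ are $\tau$-points and $r+n\geq 1$. If $n=0$, then $P$ is acyclic, so $W\ra P$ has a section.

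Let $n\geq 1$, and let $T$ be a $\tau$-point of $U_1$. By induction, applied to $P\times T$, there are affine coverings $U_i^T\ra U_i$ for $i\geq 2$ and a lift to $W$ defined on $P\times T\times U_2^T\times\ldots\times U_n^T$. As $W$ is locally of finite presentation, the lift is already defined when $T$ is replaced by some affine \'etale $U_1$-scheme $V^T$ from its inverse system. The $V^T$ form a covering family of $U_1$, so finitely many of them suffice. Let $U_1'$ be their sum. For $i\geq 2$, let $U_i'$ be the fiber product over $U_i$ of the corresponding $U_i^T$.
\qed

\medskip
Call a topological space \emph{star-finite} if it is a union of quasicompact open sets, each of which meets only finitely many of the others.

A locally noetherian space with quasicompact irreducible components is star-finite. Indeed, each component meets only finitely many others. Removing all components disjoint from a given one leaves a noetherian open neighborhood of it, and these neighborhoods have the required property.

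\begin{proposition}
\label{sufficient}
Suppose that $X$ has the Cartan--Artin property, and that each covering of $X$ has a section over some admissible open set $\Omega$ with star-finite complement. Then $\cH^p(X_\tau,\underline{H}^q(F))=0$ for all $p\geq 0$, $q\geq 1$ and all abelian sheaves $F$. In particular, $X$ has the \v{C}ech property.
\end{proposition}

\proof
Here $\underline{H}^q(F)$ is the presheaf $U\mapsto H^q(U,F)$. Its sections vanish locally, which settles the case $p=0$. Let $p\geq 1$, and let $\alpha$ be a $p$-cocycle with values in this presheaf on a covering $U\ra X$.

Choose $\Omega$ for this covering, and write $Z=X\smallsetminus\Omega=\bigcup_{i\neq 0}Z_i$ as in the definition of star-finiteness. Choose quasicompact open sets $X_i\subset X$ with $X_i\cap Z=Z_i$, and affine coverings $V_i\ra X_i$ that map to $U$. Together with $V_0=\Omega$, they form a refinement of $U$. So we may regard $\alpha$ as a family of classes
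$$
\alpha(i_0,\ldots,i_p)\in H^q(V_{i_0}\times\ldots\times V_{i_p},F).
$$
Put $\beta(i_1,\ldots,i_p)=\alpha(0,i_1,\ldots,i_p)$, which is a class on $\Omega\times V_{i_1}\times\ldots\times V_{i_p}$.

Call a tuple of indices \emph{special} if no entry is $0$ and the corresponding $Z_i$ have a common point. For all other tuples, the product of the $V_i$ lies over $\Omega$. Each index occurs in only finitely many special tuples of length $p$ or $p+1$. Apply Lemma \ref{refine} to these tuples, using $X$ for $\alpha$ and $\Omega$ for $\beta$. This imposes finitely many refinements on each $V_i$ with $i\neq 0$. After making them, $\alpha$ and $\beta$ vanish on all special tuples.

Define a $(p-1)$-cochain $\beta'$ to be zero on special tuples and equal to $\beta$ on the others. On a special tuple, $\alpha$ and $d\beta'$ both vanish, since all its faces are special. On any other tuple the product lies over $\Omega$, where $\beta'$ agrees with $\beta$, and the cocycle relation for $(0,i_0,\ldots,i_p)$ gives $\alpha=d\beta'$. So $\alpha$ is a coboundary.

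The last assertion follows from the spectral sequence $\cH^p(X_\tau,\underline{H}^q(F))\Rightarrow H^{p+q}(X_\tau,F)$.
\qed

\medskip
Taking $\Omega=\emptyset$ and using Theorem \ref{separated CA}, we get:

\begin{corollary}
\label{star-finite}
If $X$ is separated and star-finite, it has the \v{C}ech property.
\end{corollary}

%===========================================================
\section{The converse to Artin's criterion}
\label{CONVERSE}

For an \'etale $X$-scheme $Y$, write $\ZZ[Y]$ for the abelian sheaf freely generated by $Y$. Then $\Ext^p(\ZZ[Y],F)=H^p(Y,F)$.

Suppose that the scheme $Y$ is separated, and let $C$ be a connected quasicompact $X$-scheme. A \emph{cycle on $Y$ over $C$} is a finite $\ZZ$-linear combination of connected open-and-closed subschemes of $Y\times C$ that are finite over $C$. Cycles are the global sections of the pullback of $\ZZ[Y]$ to the \'etale site of $C$. Indeed, such a section is locally a combination of sections of $Y\times C\ra C$, and thus amounts to a locally constant function $Y\times C\ra\ZZ$ whose support is finite over $C$.

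An $X$-morphism $y:C\ra Y$ defines a cycle $[y]$. An $X$-morphism $Y\ra Y'$ acts on cycles by sending a connected subscheme to its image, multiplied by its degree over the image.

\begin{lemma}
\label{chain}
Suppose $X$ satisfies \Ctwo. Let $U\ra X$ and $W\ra U\times U$ be coverings by separated schemes, and put $\partial=\pr_{2*}-\pr_{1*}:\ZZ[W]\ra\ZZ[U]$. Then there are a covering $V\ra X$ and an $X$-morphism $\varphi:V\ra U$ with the following property. For each connected quasicompact $X$-scheme $C$ and all $X$-morphisms $v_1,v_2:C\ra V$, there is a cycle $c$ on $W$ over $C$ with
$$
\partial c=[\varphi v_2]-[\varphi v_1].
$$
\end{lemma}

\proof
For each covering $V\ra X$, the complex $\ldots\ra\ZZ[V^2]\ra\ZZ[V]\ra\ZZ\ra 0$ is exact. Let $Q_V$ be the kernel of $\ZZ[V]\ra\ZZ$, and $K_V$ the kernel of $\ZZ[V^2]\ra Q_V$. The map $\partial:\ZZ[W]\ra Q_U$ is surjective. Let $F$ be its kernel, and $\epsilon\in\Ext^1(Q_U,F)$ the class of the resulting extension. Consider the exact sequences
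$$
H^1(V,F)\lra\Ext^1(Q_V,F)\stackrel{\delta}{\lra}H^2(X_\tau,F).
$$
By assumption, $\delta(\epsilon)$ comes from a \v{C}ech cocycle on some refinement $\varphi:V\ra U$. Such a cocycle is a homomorphism $K_V\ra F$. Up to sign, its cohomology class is obtained by applying the connecting map $\Hom(K_V,F)\ra\Ext^1(Q_V,F)$ and then $\delta$. Hence
$$
\varphi^*(\epsilon)=\epsilon'+\epsilon''\quad\text{in }\Ext^1(Q_V,F),
$$
where $\epsilon'$ vanishes in $\Ext^1(\ZZ[V^2],F)$ and $\epsilon''$ comes from $H^1(V,F)$.

After refining $V$ we have $\epsilon''=0$. Then the composite $\ZZ[V^2]\ra Q_V\ra Q_U$ lifts to $\ZZ[W]$. The lift is a section of $\ZZ[W]$ over $V^2$, and its pullback along $(v_1,v_2)$ is the desired cycle.
\qed

\begin{theorem}
\label{converse}
Suppose $X$ is quasicompact. Then the following are equivalent:
\begin{enumerate}
\item $X$ has the \v{C}ech property.
\item $X$ satisfies \Ctwo.
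\item $X$ has the Cartan--Artin property.
\end{enumerate}
\end{theorem}

\proof
The implication (i)$\Rightarrow$(ii) is trivial, and (iii)$\Rightarrow$(i) is Proposition \ref{sufficient} with $\Omega=\emptyset$. Assume (ii). Let $T_1,T_2$ be $\tau$-points, and $C$ a connected component of $T_1\times T_2$. We must show that $C$ is $\tau$-local.

Fix a prime $\ell$. Let $C_\ell\ra C$ be the inverse limit of finite \'etale coverings that corresponds to an $\ell$-Sylow subgroup of $\pi_1(C)$ (for the fundamental group of an arbitrary connected scheme, see \cite{Lenstra}). Then $C_\ell$ is connected and quasicompact, and the degree of each connected finite \'etale $C_\ell$-scheme is a power of $\ell$.

For a quasicompact separated scheme $Y$ that is \'etale over $X$, write $Y(C_\ell)$ for the set of $X$-morphisms $C_\ell\ra Y$. This set is finite, because each element is determined by its value at a geometric point.

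{\bf Step 1:} \emph{Choice of the coverings.}
Let $U\ra X$ be a covering with $U$ affine, and put $Y=U\times U$. Call $y\in Y(C_\ell)$ \emph{small} if it factors over a $\tau$-point of $Y$. This notion is invariant under interchanging the two factors.

Suppose $y$ is not small, and let $T=\invlim Y_\lambda$ be a $\tau$-point of $Y$. The sets of lifts of $y$ to the $Y_\lambda$ are finite, and their inverse limit is empty. So one of them is empty. Choosing such a $Y_\lambda$ for each $T$ and taking the sum, we get a covering of $Y$ to which $y$ does not lift, because $C_\ell$ is connected.

Let $W\ra Y$ be the fiber product of these coverings, for the finitely many $y$ that are not small. Then only small elements lift to $W$.

{\bf Step 2:} \emph{A path of small edges.}
Choose $\varphi:V\ra U$ as in Lemma \ref{chain}, and lift $T_1$ and $T_2$ to $V$. Let $u_i\in U(C_\ell)$ be the composite $C_\ell\ra T_i\ra V\ra U$. There is a cycle $c$ on $W$ over $C_\ell$ with $\partial c=[u_2]-[u_1]$.

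In this equation, consider only the coefficients of elements of $U(C_\ell)$, and reduce them modulo $\ell$. A component of $c$ of degree greater than one contributes nothing, because its degree is divisible by $\ell$. So in the $\FF_\ell$-vector space with basis $U(C_\ell)$, the vector $[u_2]-[u_1]$ is a linear combination of differences $[u']-[u]$ with $(u,u')$ small. It follows that $u_1$ and $u_2$ are joined by a path in the graph whose vertex set is $U(C_\ell)$ and whose edges are the small pairs.

{\bf Step 3:} \emph{The map $C_\ell\ra C$ factors over a $\tau$-point.}
Let $t:C_\ell\ra T_1$ be the projection. We claim that for each vertex $u$ on the path, the map $(t,u):C_\ell\ra T_1\times U$ factors over a $\tau$-point $T$ of $X$. For $u=u_1$ we take $T=T_1$.

Suppose the claim holds for $u$, and that $(u,u')$ factors over a $\tau$-point $T'$ of $U\times U$. Regard $T'$ as a $\tau$-point of $U$ via the first projection. Then $C_\ell$ maps to $T\times_UT'$, which is acyclic by Theorem \ref{artin}. The connected component receiving $C_\ell$ is a $\tau$-point. It maps to $T_1$ through $T$, and to $U$ through the second projection of $T'$. This proves the claim for $u'$.

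Apply the same argument to $T\times_UT_2$, where $T$ belongs to $u=u_2$. We find that $C_\ell\ra T_1\times T_2$ factors over a $\tau$-point, which we again call $T$. As $T$ is connected, it maps to $C$.

{\bf Step 4:} \emph{Conclusion.}
The graph of $C_\ell\ra T$ is a closed subscheme of $C_\ell\times_CT$. So $C_\ell$ is integral over $T$. Being connected, it is $\tau$-local. Since $C_\ell\ra C$ is an integral surjection, $C$ is local henselian (\cite{S17}, Proposition 1.3).

If $\tau=\et$, then $C_\ell$ is simply connected, and this holds for every $\ell$. So all Sylow subgroups of $\pi_1(C)$ are trivial. This group is the absolute Galois group of the residue field of $C$, and hence $C$ is strictly local.
\qed

%===========================================================
\section{The \'etale topology}
\label{ETALE}

In this section $\tau=\et$. The obstructions to the \v{C}ech property come from ramification.

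\begin{lemma}
\label{ramified}
Let $\O$ be a henselian discrete valuation ring with field of fractions $L$, and $a:\Spec(L)\ra Y$ a morphism of schemes that does not extend to $\Spec(\O)$. For each $n\geq 1$, there is an \'etale covering $W\ra Y$ such that all points of $W\times_Y\Spec(L)$ have degree over $L$ divisible by $2^n$.
\end{lemma}

\proof
We may treat the affine open subsets of $Y$ separately, so let $Y$ be affine. Then some function $g$ on $Y$ has negative valuation $-m$ in $L$. Put $d=2^{n+m}$, and let $W$ be the sum of the \'etale loci of the three $Y$-schemes
$$
t^d=g,\qquad t^d=g-1,\qquad t^d+t=g.
$$
The first two cover the points of residue characteristic different from two, and the third covers the remaining ones. Every solution of one of these equations in an extension of $L$ has valuation $-m/d$. So the ramification index, and with it the degree, is divisible by $d/\gcd(d,m)$, which is a multiple of $2^n$.
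\qed

\begin{lemma}
\label{discrete}
If $X$ is locally noetherian but not quasicompact, there are distinct closed points $y_1,y_2,\ldots$ such that each noetherian open set contains only finitely many of them. In particular, every subset of $\{y_1,y_2,\ldots\}$ is closed.
\end{lemma}

\proof
Each nonempty closed subset of $X$ contains a closed point (compare \cite{Stacks}, Tag 02IL). To see this, take a locally closed point in it. Its closure has an open generic point, so the \'etale charts of the closure have dimension at most one. Hence either the point itself or any other point of its closure is closed.

Now choose inductively a closed point $y_n$ outside $X_1\cup\ldots\cup X_{n-1}$, and a noetherian open neighborhood $X_n$ of $y_n$. An open set containing infinitely many $y_n$ meets the sets $X_1\cup\ldots\cup X_n$ in an ascending chain that is not stationary, so it is not noetherian.
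\qed

\begin{proposition}
\label{qc et}
Suppose $X$ is irreducible, locally noetherian and satisfies \Ctwo. Then $X$ is quasicompact.
\end{proposition}

\proof
Suppose not, and choose points $y_n$ as in Lemma \ref{discrete}. Choose a covering $U=\coprod U_i$ by affine schemes, whose index set contains the positive integers, such that $y_n$ lies in the image of $U_i$ only for $i=n$.

No $y_n$ is the generic point, and noetherian local domains of positive dimension are dominated by discrete valuation rings of their field of fractions. So there are strictly henselian discrete valuation rings $\O_n$, with field of fractions $L_n$, and morphisms $\Spec(\O_n)\ra X$ that send the closed point to $y_n$ and the generic point to the generic point.

Fix $n$. Call a point of $U\times\Spec(L_n)$ \emph{extendable} if it lies on a section of $U\times\Spec(\O_n)\ra\Spec(\O_n)$. Such points belong to the summand with index $n$. Call a point $\xi$ of $U\times U\times\Spec(L_n)$ \emph{mixed} if exactly one of its two projections is extendable.

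We claim that for mixed $\xi$, the morphism $\Spec\kappa(\xi)\ra U\times U$ does not extend to the valuation ring $\O'\subset\kappa(\xi)$. Suppose it does, and say that the first projection of $\xi$ lies on the section $s$. Since $U$ is separated, the first component of the extension is induced by $s$. The second component is then an $\O_n$-morphism $\Spec(\O')\ra U\times\Spec(\O_n)$. The target is \'etale over the strictly local ring $\O_n$, so the image of the closed point lies on a section. This section is open, and therefore contains the image of the generic point as well. So the second projection of $\xi$ is extendable, which proves the claim.

A summand $U_i\times U_j$ carries mixed points only for $n=i$ or $n=j$, and only finitely many. By Lemma \ref{ramified}, we can choose a covering $W\ra U\times U$ by a sum of affine schemes with the following property: for every $n$, each point of $W\times\Spec(L_n)$ above a mixed point has degree over $L_n$ divisible by $2^n$.

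Now let $\varphi:V\ra U$ be as in Lemma \ref{chain}. Choose a nonempty affine open set $V_0\subset V$ mapping into a single $U_m$, and let $d$ be the degree of $V_0\ra X$ over the generic point. Fix $n\neq m$ with $2^n>d$. Let $L'$ be the residue field of a point of $V_0\times\Spec(L_n)$, so that $[L':L_n]\leq d$.

We have a morphism $v_1:\Spec(L')\ra V_0$. A lift of $\Spec(\O_n)\ra X$ to $V$ gives another morphism $v_2:\Spec(L')\ra V$. Then $\varphi v_2$ lies above an extendable point, and $\varphi v_1$ does not. Let $c$ be a cycle on $W$ over $\Spec(L')$ with $\partial c=[\varphi v_2]-[\varphi v_1]$.

For a cycle on $U$ over $\Spec(L')$, let $\chi$ denote the degree of the part lying above extendable points. Then $\chi(\partial c)=1$. On the other hand, a point $w$ of $W\times\Spec(L')$ has $\chi(\partial[w])=\pm[\kappa(w):L']$ if it lies above a mixed point, and $\chi(\partial[w])=0$ otherwise. In the first case $[\kappa(w):L']$ is even, because $2^n$ divides $[\kappa(w):L_n]$ and $[L':L_n]<2^n$. So $\chi(\partial c)$ is even, a contradiction.
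\qed

\begin{theorem}
\label{main et}
Let $X$ be a Deligne--Mumford stack that is locally of finite type over a noetherian ring $\Lambda$. For the \'etale topology, the following are equivalent:
\begin{enumerate}
\item $X$ has the \v{C}ech property.
\item $X$ satisfies \Ctwo.
\item $X$ is separated, and its irreducible components are quasicompact.
\end{enumerate}
\end{theorem}

\proof
The implication (i)$\Rightarrow$(ii) is trivial, and (iii)$\Rightarrow$(i) follows from Corollary \ref{star-finite}. Assume (ii). The irreducible components, with their reduced structure, satisfy \Ctwo\ by Lemma \ref{finite}. They are quasicompact by Proposition \ref{qc et}, and have the Cartan--Artin property by Theorem \ref{converse}.

Let $U_1,U_2$ be affine \'etale $X$-schemes. We must show that $U_1\times_XU_2\ra U_1\times_\Lambda U_2$ is proper. This is a separated morphism of finite type between noetherian schemes, so we may use the valuative criterion with discrete valuation rings (\cite{EGAII}, Theorem 7.3.8). Let $\O$ be such a ring, with field of fractions $L$. Suppose we are given $\Spec(\O)\ra U_1\times_\Lambda U_2$ and a lift $\Spec(L)\ra U_1\times_XU_2$. To extend the lift, we may assume that $\O$ is strictly henselian. We may also replace $X$ by an irreducible component containing the image of $\Spec(L)$.

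The maps $\Spec(\O)\ra U_i$ factor over strict localizations $T_i$. The induced map $\Spec(L)\ra T_1\times T_2$ factors over a connected component $T$, which is strictly local. Every \'etale covering of $T$ has a section. By Lemma \ref{ramified}, the map $\Spec(L)\ra T$ must extend to $\Spec(\O)$. The composite $\Spec(\O)\ra T\ra U_1\times_XU_2$ is the desired extension. Its projections to the affine schemes $U_i$ are the given ones, because this holds over $L$.
\qed

%===========================================================
\section{The Nisnevich topology}
\label{NISNEVICH}

In this section $\tau=\Nis$, and $X$ is a scheme locally of finite type over a ring $\Lambda$, which is a field or $\ZZ$. Such schemes are Jacobson and have finite normalization. If $X$ is irreducible, then its nonempty open subsets and its local rings at closed points all have dimension $\dim(X)$.

Nisnevich coverings split generically, so ramification is of no use here. Instead we exploit the abundance of divisors through a point.

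\begin{proposition}
\label{qc nis}
Suppose $X$ is integral of dimension at least two and satisfies \Ctwo. Then $X$ is quasicompact.
\end{proposition}

\proof
By Lemma \ref{finite} we may assume that $X$ is normal. Suppose it is not quasicompact, and choose points $y_n$ as in Lemma \ref{discrete}. Fix a nonempty affine open set $X_0\subset X$, and put $r=\dim(X)$.

We choose inductively prime divisors $D_{n,1},\ldots,D_{n,r}$ through $y_n$. We require that they meet $X_0$, that they differ from those chosen for smaller $n$, and that $y_n$ is isolated in their intersection. The first two conditions exclude finitely many primes of height one in $\O_{X,y_n}$. Since $r\geq 2$, there is a system of parameters avoiding these primes. We take one irreducible component from the zero locus of each parameter.

Choose an affine open covering $X=\bigcup U_i$, whose index set contains the positive integers, such that $y_n\in U_i$ only for $i=n$, and $U_n\cap D_{n,1}\cap\ldots\cap D_{n,r}=\{y_n\}$. Put
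$$
W_n=\coprod_{k=1}^r(U_n\smallsetminus D_{n,k}),
$$
and $W_i=U_i$ for the remaining indices. Define $W_{ij}=W_i\times W_j$ for $i\neq j$, and $W_{ii}=U_i$. For $i\neq j$, the set $U_i\cap U_j$ contains no $y_n$. So $W=\coprod W_{ij}$ is a covering of $U\times U$, where $U=\coprod U_i$.

Let $\varphi:V\ra U$ be as in Lemma \ref{chain}. Choose a nonempty open set $V_0\subset V$ that maps into a single $U_m$, and is finite \'etale over a nonempty open set $X_0'\subset X_0$. Only finitely many prime divisors meet $X_0$ but not $X_0'$. So we may fix $n\neq m$ such that all $D_{n,k}$ meet $X_0'$.

The henselization $T=\Spec(\O^h_{X,y_n})$ is irreducible, because $X$ is normal. Let $C$ be a connected component of $V_0\times T$. It is finite \'etale over the irreducible scheme $X_0'\times T$, and thus surjects onto it. Hence the image of $C\ra X$ contains the generic points of all $D_{n,k}$.

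Let $v_1:C\ra V_0$ be the projection, and let $v_2:C\ra V$ come from a lift of $T$ to $V$. Then $\varphi v_1$ maps into the summand $U_m$, and $\varphi v_2$ into the summand $U_n$. Let $c$ be a cycle on $W$ over $C$ with $\partial c=[\varphi v_2]-[\varphi v_1]$.

Since $W$ is a sum of open subschemes of $X$, the cycle $c$ is a combination of morphisms $C\ra W$. Since $\partial c$ has a nonzero coefficient on $U_n$, one of these morphisms maps into $W_{nj}$ or $W_{jn}$ with $j\neq n$. So the image of $C$ in $X$ is disjoint from some $D_{n,k}$, a contradiction.
\qed

\begin{proposition}
\label{sep nis}
Suppose $X$ is integral of dimension at least two and has the Cartan--Artin property. Then $X$ is separated.
\end{proposition}

\proof
Let $\Gamma\subset X\times_\Lambda X$ be the reduced closure of the diagonal $\Delta$. It is integral of dimension $\dim(X)$, and $\Delta$ is open in it. Suppose there is a closed point $w\in\Gamma\smallsetminus\Delta$. Let $U_1,U_2$ be affine open neighborhoods of its two projections, and $T_1,T_2$ the henselizations at these points. Write $\Gamma\cap(U_1\times_\Lambda U_2)=\Spec(E)$.

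Let $H$ be a reduced irreducible component of $\Spec(\O^h_{\Gamma,w})$ of maximal dimension. Then $H$ is local henselian of dimension at least two, it dominates $\Gamma$, and its closed point is the only point above $w$. The preimage $H'\subset H$ of $\Delta$ is open and nonempty, hence connected.

The two projections induce morphisms $H\ra T_i$, and thus a morphism $H'\ra T_1\times T_2$. The latter factors over a connected component $T$, which is local. Let $z$ be the image of its closed point in $U_1\times_XU_2=\Delta\cap\Spec(E)$. Then $z\neq w$, and all points of $H'$ map to generizations of $z$.

Only finitely many points of codimension one in $H$ lie outside $H'$, and their images in $\Gamma$ differ from $w$. By prime avoidance, some $f\in E$ vanishes at $w$, but neither at these images nor at $z$. On $H$ it is a nonzero nonunit, so it vanishes at a point of codimension one. This point lies in $H'$, and therefore maps to a generization of $z$. Hence $f$ vanishes at $z$, a contradiction.
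\qed

\begin{theorem}
\label{main nis}
Let $X$ be a scheme locally of finite type over a field or over $\ZZ$. For the Nisnevich topology, the following are equivalent:
\begin{enumerate}
\item $X$ has the \v{C}ech property.
\item $X$ satisfies \Ctwo.
\item Every irreducible component of dimension at least two is separated and quasicompact.
\end{enumerate}
\end{theorem}

\proof
The implication (i)$\Rightarrow$(ii) is trivial. For (ii)$\Rightarrow$(iii), apply Lemma \ref{finite}, Proposition \ref{qc nis}, Theorem \ref{converse} and Proposition \ref{sep nis}, in this order, to each component of dimension at least two.

Assume (iii). We first check the Cartan--Artin property. Let $X'\subset X$ be the union of the components of dimension at least two. It is separated, because its diagonal is the union of the locally finite family of the diagonals of these components.

Let $T_1,T_2$ be $\tau$-points whose closed points map to $x_1,x_2\in X$. If $x_1,x_2$ lie in a common affine open set, then $T_1\times T_2$ is acyclic by Theorem \ref{artin}. Otherwise, the set $G$ of their common generizations contains no closed point of $X$. So $G\smallsetminus X'$ consists of finitely many generic points of one-dimensional components, and each of these is open and closed in $G$. Consequently $T_1\times T_2$ is the sum of two schemes. One has dimension at most zero, and is thus acyclic. The other has the same reduction as $(T_1\times X')\times_{X'}(T_2\times X')$, which is acyclic by Theorem \ref{separated CA}.

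It remains to verify the second hypothesis of Proposition \ref{sufficient}. Let $U\ra X$ be a covering. For each one-dimensional component $Y$, choose a nonempty open subset of $Y$ that meets no other component, and over which $U\ra X$ has a section. This is possible because the local ring of $X$ at the generic point of $Y$ is henselian. Let $\Omega\subset X$ be the disjoint union of these open sets.

If the closed point of a $\tau$-point $T$ maps into $\Omega$, then $\Omega\times T=T$. Otherwise $\Omega\times T$ lies over finitely many generic points, and has dimension at most zero. So $\Omega$ is admissible. Each irreducible component of $X\smallsetminus\Omega$ is a closed point or a component of $X$ of dimension at least two. These are quasicompact, so $X\smallsetminus\Omega$ is star-finite, and Proposition \ref{sufficient} gives (i).
\qed

%===========================================================
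\section{Examples}
\label{EXAMPLES}

Let $k$ be a field. Glue two copies of $\Spec k[x,y]$ along the open set $x\neq 0$. The result is a smooth irreducible surface with affine diagonal that is not separated. By Theorems \ref{main et} and \ref{main nis}, in both topologies it carries an abelian sheaf with a class in $H^2$ that comes from no \v{C}ech cocycle.

The same conclusion holds for the toric surface attached to an infinite fan, which is separated and irreducible but not quasicompact. The affine line with any number of origins greater than one, finite or infinite, has the \v{C}ech property for the Nisnevich topology but not for the \'etale topology.

Some finiteness hypothesis is needed in Theorem \ref{main et}. Let $\O$ be a valuation ring of rank one with algebraically closed field of fractions $L$, and glue two copies of $\Spec(\O)$ along the generic point. Every product of two $\tau$-points is isomorphic to $\Spec(\O)$ or $\Spec(L)$. By Theorem \ref{converse}, this non-separated scheme has the \v{C}ech property for both topologies.

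In the proof of Theorem \ref{main et}, the hypothesis of finite type serves only to test separatedness with discrete valuation rings. For noetherian schemes without this hypothesis, Theorem \ref{converse} still gives an exact criterion, but we do not know whether that criterion forces separatedness in the \'etale case.

%===========================================================
\end{document}
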